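\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
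\numberwithin{equation}{section}

\begin{document}
\title[The sharp form of Palais' completeness theorem]
{An open map theorem for flows\\ and the sharp form of Palais' completeness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative openness theorem for compositions of flows of involutive vector fields whose structure coefficients $c$ may be unbounded. We deduce that Palais' completeness theorem holds under the Carleman condition $\sum_p\norm{c}_{L^p}^{-1}=\infty$, and we show that this condition is optimal. A version for vector fields which are only forward complete is also obtained.
\end{abstract}
\maketitle

\section{Introduction}

Sums and commutators of complete vector fields are in general not complete. However, by a classical theorem of Palais \cite{Palais}, \emph{a finite dimensional Lie algebra generated by complete vector fields consists of complete vector fields.}

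Bonfiglioli, Montanari and Morbidelli \cite{BMM} removed the assumption on the dimension. Let $\H=\{X_1,\dots,X_m\}$ be complete $C^s$ vector fields on a $C^{s+1}$ manifold $M$, and let $Y_1,\dots,Y_q$ be their nested commutators of length at most $s$. The family $\H$ is called \emph{$s$-involutive} if
\begin{equation}\label{inv}
[Y_i,Y_j]=\sum_{k=1}^q c_{ij}^kY_k\qquad\text{with locally bounded functions $c_{ij}^k$.}
\end{equation}
It is proved in \cite{BMM} that, if the $c_{ij}^k$ are \emph{globally bounded}, then the Cauchy problem
\begin{equation}\label{cauchy}
\dot\gamma=\sum_{j=1}^q b_j(t)Y_j(\gamma)\quad\text{a.e.},\qquad \gamma(0)=x,
\end{equation}
has a global solution for every $x$ and every locally bounded control $b$. The proof applies a Hadamard-type theorem to the approximate exponential maps $E_x:\R^q\to M$, which are compositions of a fixed number of flows of $\H$. This gives the ball-box inclusion
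\begin{equation}\label{box}
E_x(\{\abs h<\e\})\supseteq B_\rho(x,\delta),
\end{equation}
with $\e,\delta$ independent of $x\in M$. Here $\rho$ is the Carnot--Carath\'eodory distance of $Y_1,\dots,Y_q$.

The purpose of this paper is to determine how far boundedness can be relaxed. We find the exact threshold for the growth of the $L^p$ norms of the coefficients. We also allow vector fields which are complete for positive times only.

Let $Y_1,\dots,Y_q$ be any $C^1$ vector fields on a $C^2$ manifold $M$ which satisfy \eqref{inv}, and put $Y^b:=\sum_jb_jY_j$ for $b\in\R^q$. Each \emph{orbit} $\O=\{y:\rho(x,y)<\infty\}$, with the topology of $\rho$, is an immersed $C^2$ submanifold, and the $Y_j$ are $C^1$ vector fields on $\O$ which span its tangent spaces (see \cite{Hermann} and \cite[Proposition~3.1]{SS}). Neighborhoods and compactness will always refer to this topology. The norm $\abs v:=\min\{\abs b:Y^b(y)=v\}$ on $T_y\O$ is a $C^1$ Riemannian metric with distance $\rho$. We denote its volume by $\sigma$ and we set
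\[
\abs c:=\Bigl(\sum_{i,j}\abs{[Y_i,Y_j]}^2\Bigr)^{1/2},\qquad
\norm c_{p,B}:=\sup\bigl\{\norm{\,\abs c\,}_{L^p(E,\sigma)}:E\subseteq B,\ \sigma(E)\le1\bigr\}.
\]
Thus $\abs c$ is the size of the smallest admissible coefficients in \eqref{inv}, and it is continuous on each orbit. The number $\norm c_{p,B}$ is nondecreasing in $p$, and it exceeds neither $\sup_B\abs c$ nor the $L^p(B,\sigma)$ norm of $\abs c$. Our hypothesis is the \emph{Carleman condition}
\begin{equation}\label{carl}
\sum_{p=1}^\infty\frac1{1+\norm c_{p,B}}=\infty\qquad\text{for every $\rho$-ball $B$.}
\end{equation}
Bounded coefficients satisfy \eqref{carl}. So do exponentially integrable ones, for which $\norm c_{p,B}=O(p)$, and more generally those with $\norm c_{p,B}=O(p\log p)$. The balls in \eqref{carl} are not assumed to be relatively compact. Other measures can be used in place of $\sigma$; see Remark~\ref{measure}.

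By a \emph{composition} we mean a map $\Phi=e^{t_\nu Y^{b_\nu}}\cdots e^{t_1Y^{b_1}}$, with $t_i\ge0$ and $b_i\in\R^q$. Its \emph{length} is $\sum_it_i\abs{b_i}$. We begin with an open map theorem.

\begin{theorem}\label{open}
Assume \eqref{inv} and \eqref{carl}. Let $U$ be a neighborhood of a point $x$ in its orbit and let $T>0$. There is $\delta>0$ such that
\[
\Phi(U)\supseteq B_\rho(\Phi(x),\delta)
\]
for every composition $\Phi$ of length at most $T$ which is defined on the whole of $U$.
\end{theorem}

The radius $\delta$ does not depend on the number of factors, although no bound on $d\Phi^{-1}$ is assumed. Our main result is the following. A vector field is \emph{forward complete} if its integral curves exist for all positive times.

\begin{theorem}\label{main}
Assume \eqref{inv} and \eqref{carl}, and let $W:=\{b\in\R^q:Y^b\text{ is forward complete}\}$.
\begin{itemize}
\item[(i)] The set $W$ is a closed convex cone. For every $x\in M$ and every locally integrable $b:[0,\infty)\to W$, the solution of \eqref{cauchy} exists on $[0,\infty)$.
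\item[(ii)] If $Y^b$ and $Y^{b'}$ are complete and $[Y^b,Y^{b'}]=Y^{b''}$ for some $b''\in\R^q$, then $Y^{b''}$ is complete.
\end{itemize}
\end{theorem}

For constant coefficients, (i) is a one-sided Palais theorem: the forward complete elements of a finite dimensional Lie algebra of vector fields form a closed convex cone. We have not found even this case in the literature. In the setting of \cite{BMM} we obtain a characterization.

\begin{corollary}[Sharp Palais' theorem]\label{palais}
For an $s$-involutive family $\H$ of complete $C^s$ vector fields the following are equivalent.
\begin{itemize}
\item[(a)] The Carleman condition \eqref{carl} holds.
\item[(b)] Problem \eqref{cauchy} has a global solution for every $x\in M$ and $b\in L^1_{\mathrm{loc}}(\R,\R^q)$.
\item[(c)] Closed $\rho$-balls are compact.
\item[(d)] The function $\abs c$ is bounded on every $\rho$-ball.
\item[(e)] For every $\rho$-ball $B$ and every $\e>0$ there is $\delta>0$ such that \eqref{box} holds for all $x\in B$.
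\end{itemize}
\end{corollary}

The substantial implication is (a)$\Rightarrow$(b). It fails under any faster growth of the $L^p$ norms, already for $s=1$.

\begin{theorem}\label{sharp}
Let $0<m_1\le m_2\le\cdots$ satisfy $\sum_p1/m_p<\infty$. On $M=\R\times\mathbb T^2$ there is a smooth frame $X_1,X_2,X_3$ of complete vector fields such that $\norm{\,\abs c\,}_{L^p(M,\sigma)}\le m_p$ for all integers $p\ge1$, while $X_1+X_2$ is not forward complete.
\end{theorem}

So the growth $p\log p$ forces completeness and the growth $p(\log p)^{1+\e}$ does not. Moreover, under \eqref{carl} the constants in \eqref{box} cannot in general be chosen independently of $x\in M$ (Example~\ref{nobox}). Hence the uniform ball-box theorem of \cite{BMM} is not available at this level of generality, and a different argument is needed.

For bounded coefficients, quantitative coordinates are provided by exponential maps; see \cite{Street,MM,SS}. These constructions bound $\abs c$ along individual curves, which \eqref{carl} does not allow. We build coordinates with the averaged Poincar\'e operator of Iwaniec and Lutoborski \cite{IL}, and we carry them along the flow, correcting them after each small step. The device of optimizing over $p$ to obtain an Osgood modulus is due to Yudovich \cite{Yud}. In Euclidean space, Ambrosio, Nicolussi Golo and Serra Cassano \cite{ANS} proved uniqueness of trajectories under an analogous subexponential summability of the derivative of a vector field. They also showed that the flow may then lie in no $W^{1,p}_{\mathrm{loc}}$ with $p$ above the dimension. In our problem no coordinates are given, and the volume may collapse. Finally, commutators are treated by a dyadic argument of the kind used for the sewing lemma \cite{FP}; compare \cite{RS} for commutators of Lipschitz flows.

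\section{Open map theorem for flows}

\subsection{Preliminaries}
Fix an orbit $\O$ of dimension $n\ge1$ and a $\rho$-ball $\B\subseteq\O$. Assume \eqref{carl} and write $\norm c_p:=\norm c_{p,\B}$. By monotonicity all these numbers are finite. The constants $C$, $C_1$ and those implied by $O(\cdot)$ depend only on $n$ and $q$. The radius $r_*\le1/2$ depends also on $\norm c_{4n}$ and will be decreased finitely many times. We denote by $\BB_r\subset\R^n$ the open ball of radius $r$ about the origin.

\step{Fact 1.} Let $\Y:\R^q\to T\O$ be the map $b\mapsto Y^b$, and let $\Omega:=\Y^T(\Y\Y^T)^{-1}$ be its Moore--Penrose inverse. Then $\Omega$ is an $\R^q$-valued $1$-form of class $C^1$ with $\abs{\Omega v}=\abs v$, and $P:=\Omega\Y$ is the orthogonal projection onto the range of $\Omega$. If $\L$ is the Lie derivative along $Y^b$, with $\abs b\le1$, then
\begin{equation}\label{lie}
\abs{\L\Omega}\le3\abs c,\qquad \abs{dP}\le4\abs c,\qquad\abs{d\Omega}\le7\abs c.
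\end{equation}
Indeed, $\L\Y=\Y K$, where $Ka:=\Omega[Y^b,Y^a]$, so that $\abs K\le\abs c$. The Leibniz rule gives
\[
\L\Omega=\bigl(K^T-P(K+K^T)\bigr)\Omega,\qquad \L P=(\L\Omega)\Y+PK,
\]
and Cartan's formula gives $\iota_{Y^b}d\Omega=\L\Omega-d(Pb)$. Since every unit tangent vector is a value of some $Y^b$ with $\abs b=1$, \eqref{lie} follows.

\step{Fact 2.} A \emph{chart of radius $r$ centered at $x$} is an injective $C^1$ map $\psi:\BB_r\to\O$ with $\psi(0)=x$ and
\[
\tfrac12\abs\xi\le\abs{d\psi(z)\xi}\le2\abs\xi\qquad\text{for all $z\in\BB_r$, $\xi\in\R^n$.}
\]
Every point is the center of some chart. Lifting paths through $\psi$, one sees that its image contains $B_\rho(x,r/2)$, and that $B_\rho(x,r')$ is relatively compact for $r'<r/2$.

We also use the local form of Hadamard's theorem \cite{John}. If $f:\BB_r\to\R^n$ is $C^1$, $f(0)=0$ and $\abs{df(z)\xi}\ge a\abs\xi$ for all $z,\xi$, with $a>0$, then there is a $C^1$ map $h:\BB_{ar}\to\BB_r$ with $h(0)=0$ and $f\circ h=\id$.

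\step{Fact 3.} For $0<r\le1$ let
\[
\omega(r):=\inf_{p\ge4n}r^{1-n/p}(1+\norm c_p).
\]
Then $\omega$ is nondecreasing, $\omega(r)/r$ is nonincreasing, and
\begin{equation}\label{omega}
r\le\omega(r)\le(1+\norm c_{4n})\,r^{3/4}.
\end{equation}
If $p\ge4n$ and $r\ge e^{-p}$, then $\omega(r)\le e^n(1+\norm c_p)r$. Taking $p=3k+p_0$ with $p_0$ large, we get from \eqref{carl} and the monotonicity of $\norm c_p$ that
\begin{equation}\label{osgood}
\sum_{k\ge0}\frac{r_k}{\omega(r_k)}=\infty\qquad\text{if $r_k=8^{-k}r_0$, $0<r_0\le1$.}
\end{equation}
Let $\psi$ be a chart of radius $R\le r\le r_*$ with image in $\B$. Its image has volume at most $1$ and its Jacobian is at least $2^{-n}$. Thus $\norm{\,\abs c\circ\psi}_{L^p(\BB_R)}\le2\norm c_p$ for $p\ge4n$, and H\"older's inequality gives
\begin{equation}\label{riesz}
\int_{\BB_R}\frac{\abs c(\psi(\zeta))}{\abs{z-\zeta}^{n-1}}\,d\zeta\le C\omega(r)\qquad\text{for all $z\in\BB_R$.}
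\end{equation}

\step{Fact 4.} Fix $r\le r_*$ and write $\omega=\omega(r)$. For a continuous $k$-form $\alpha$ on $\BB_R$, where $k\in\{1,2\}$ and $r/8\le R\le r$, let
\[
(\T\alpha)(z):=\frac1{\abs{\BB_{r/16}}}\int_{\BB_{r/16}}\int_0^1u^{k-1}\,\iota_{z-y}\,\alpha\bigl(y+u(z-y)\bigr)\,du\,dy.
\]
Note that $\T$ commutes with restriction to a smaller ball. Polar coordinates about $z$ give
\begin{equation}\label{kernel}
\abs{\T\alpha(z)}\le C\int_{\BB_R}\abs{\alpha(\zeta)}\,\abs{z-\zeta}^{1-n}\,d\zeta.
\end{equation}
If $g$ is a $C^1$ function, then $g-\T dg$ is constant. If $\alpha$ is the pullback of a $C^1$ one-form by a $C^1$ map, then Stokes' theorem on triangles shows that $\T\alpha$ is $C^1$ and $\alpha=d\T\alpha+\T d\alpha$.

Now fix $x\in\O$ and a linear isometry $A$ of $\R^n$ onto the range of $P(x)$. The $\R^n$-valued form $\theta:=A^T\Omega$ satisfies $\abs{\theta v}=\abs{P(x)\Omega v}$. Hence
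\begin{equation}\label{theta}
\bigl(1-\abs{P(y)-P(x)}\bigr)\abs v\le\abs{\theta v}\le\abs v\qquad\text{for $v\in T_y\O$.}
\end{equation}
To a chart $\psi:\BB_R\to\B$, with any center, we attach the $C^1$ map
\[
f_\psi:=\T(\psi^*\theta)-\T(\psi^*\theta)(0):\BB_R\to\R^n.
\]
By \eqref{lie}, \eqref{riesz} and \eqref{kernel},
\begin{equation}\label{basic}
\osc(P\circ\psi)\le C\omega,\qquad\abs{df_\psi-\psi^*\theta}\le C\omega.
\end{equation}
Finally, let $\psi_t:\BB_R\to\B$, $0\le t\le\tau$, be charts which are jointly $C^1$ in $(t,z)$, and let $V_t:=\p_t\psi_t$. Then
\begin{equation}\label{variation}
f_{\psi_\tau}(z)-f_{\psi_0}(z)=\int_0^\tau\bigl(\theta V_t(z)-\theta V_t(0)\bigr)\,dt+O\bigl(\tau\omega\sup\abs V\bigr).
\end{equation}
To see this, apply Stokes' theorem to the surface $(t,u)\mapsto\psi_t(y+u(z-y))$, average in $y$, and subtract the same identity for $z=0$. The boundary terms at $y$ cancel. The surface terms are time integrals of $\T$ applied to the forms $d\theta(V_t,d\psi_t\,\cdot)$, and they are bounded by \eqref{lie}, \eqref{riesz} and \eqref{kernel}.

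\subsection{Proof of Theorem \ref{open}}
We keep the notation of Fact 4. First we straighten a given chart.

\begin{lemma}\label{straight}
Let $\psi$ be a chart of radius $r\le r_*$ centered at $x$, with image $U\subseteq\B$. There is a chart $\phi$ of radius $r/4$ centered at $x$, whose image is relatively compact in $U$, such that
\[
\abs{\phi^*\theta-dz}\le C\omega,\qquad\abs{P\circ\phi-P(x)}\le C\omega.
\]
\end{lemma}

\begin{proof}
By \eqref{theta} and \eqref{basic}, $\abs{df_\psi\,\xi}\ge\abs\xi/3$ if $r_*$ is small. Let $h:\BB_{r/3}\to\BB_r$ be the right inverse of $f_\psi$ given by Fact 2. It is injective and $\abs{dh}\le3$. Let $\phi:=\psi\circ h$ on $\BB_{r/4}$. Both estimates follow from \eqref{basic}. Together with \eqref{theta} they give $\abs{d\phi\,\xi}=(1+O(\omega))\abs\xi$, so $\phi$ is a chart.
\end{proof}

The next proposition is the core of the paper. Its part (b), which will be used for commutators, involves the following property of a vector field $Z$ on a set $S\subseteq\O$:
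\begin{equation}\label{long}
\parbox{0.84\textwidth}{for each $N>0$ and all sufficiently small $\delta>0$, if $y\in S$ is the center of a chart of radius $\delta$, then $e^{tZ}y$ exists for $0\le t\le N\delta$.}
\end{equation}

\begin{proposition}\label{transport}
There is $\eta\in(0,1)$, depending only on $n$ and $q$, with the following property. Let $B_\rho(x,3)\subseteq\B$, let $U$ be the image of a chart of radius $r\le r_*$ centered at $x$, and put $t_*:=\eta r/\omega(r)$.
\begin{itemize}
\item[(a)] If $\Phi$ is a composition of length at most $t_*$ which is defined on $U$, then $\Phi(x)$ is the center of a chart of radius $r/8$ with image in $\Phi(U)$.
\item[(b)] If $Z=Y^b$, $\abs b\le1$, satisfies \eqref{long} on $B_\rho(x,2)$, then for $0\le t\le t_*$ the point $e^{tZ}x$ exists and is the center of a chart of radius $r/8$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $t_*<1$, all the charts below have image in $B_\rho(x,2)$. The form $\theta$ and the operator $\T$ are fixed throughout. A chart $\phi$ of radius $R\in[r/8,r/4]$ will be called \emph{normal} if
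\begin{equation}\label{normal}
\abs{\phi^*\theta-dz}\le\tfrac1{40}\qquad\text{and}\qquad\abs{P\circ\phi-P(x)}\le\tfrac15.
\end{equation}
By \eqref{theta} this implies $\abs{d\phi}<4/3$. The \emph{defect} of a chart is $\Delta(\phi):=\sup_{\BB_R}\abs{f_\phi-\id}$. We will follow the quantity $R-2\Delta$.

\step{Step 1.} We move a normal chart $\phi$ for a short time. Let $\abs b\le1$, and assume that $\phi_t:=e^{tY^b}\circ\phi$ is defined for $0\le t\le\tau$ and takes values in a compact set $S$. We have $\p_t(\phi_t^*\Omega)=\phi_t^*(\L\Omega)$. By \eqref{lie} and Gronwall's inequality, if $\tau$ is smaller than a number $\tau(S)>0$ which depends only on $\max_S\abs c$, then
\[
\abs{\phi_t^*\theta-dz}\le\tfrac1{20},\qquad\abs{d\phi_t}\le\tfrac32.
\]
In particular each $\phi_t$ is a chart. The function $\theta(\p_t\phi_t)=A^T(P\circ\phi_t)b$ has oscillation $O(\omega)$, by \eqref{basic}. Hence \eqref{variation} gives
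\[
\Delta(\phi_\tau)\le\Delta':=\Delta(\phi)+C_1\omega\tau,
\]
where $C_1$ does not depend on $S$.

\step{Step 2.} We correct $\phi_\tau$, assuming that $R-2\Delta'\ge r/8$. Let $f:=f_{\phi_\tau}$ and $R':=R-\Delta'$. By \eqref{basic}, $\abs{df-I}\le1/10$, so $f$ is injective. If $\abs w<R'$, then $z\mapsto w+z-f(z)$ is a contraction of the closed ball of radius $\abs w+\Delta'$. Thus $h:=f^{-1}:\BB_{R'}\to\BB_R$ is defined, and
\[
h(0)=0,\qquad\abs{h-\id}\le\Delta',\qquad\abs{dh-I}\le\tfrac19.
\]
The maps $\id+t(h-\id)$, $0\le t\le1$, send $\BB_{R'}$ injectively into $\BB_R$. Their compositions with $\phi_\tau$ are charts, which join $\phi_\tau$ to $\phi':=\phi_\tau\circ h$. By \eqref{basic}, $\abs{\phi'^*\theta-dz}\le C\omega\le1/40$.

The velocity $V_t$ of this family vanishes at the origin, and it satisfies $\abs{V_t}\le2\Delta'$ and $\abs{\theta V_t-(h-\id)}\le\Delta'/20$. By \eqref{variation},
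\[
\abs{f_{\phi'}(z)-f(z)-h(z)+z}\le\bigl(\tfrac1{20}+C\omega\bigr)\Delta'.
\]
On the other hand,
\[
\abs{f(z)+h(z)-2z}=\abs{(f-\id)(z)-(f-\id)(h(z))}\le\tfrac1{10}\Delta'.
\]
Therefore $\Delta(\phi')\le\Delta'/2$. We have found a chart $\phi'$ centered at $e^{\tau Y^b}\phi(0)$, with image contained in that of $\phi_\tau$, which satisfies the first condition in \eqref{normal} and
\begin{equation}\label{potential}
R'-2\Delta(\phi')\ge R-2\Delta'=R-2\Delta(\phi)-2C_1\omega\tau.
\end{equation}

\step{Step 3.} We prove (a). We may assume that all $\abs{b_i}=1$. The chart $\phi_0$ of Lemma~\ref{straight} is normal and $\Delta(\phi_0)\le Cr\omega\le r/64$. So initially $R-2\Delta\ge7r/32$. Let $S$ be the compact set swept by the closure of the image of $\phi_0$ under the successive flows in $\Phi$. Split $\Phi$ into factors of duration less than $\min\{\tau(S),r/32\}$, and apply Steps 1 and 2 to each of them in turn.

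At time $t$ we obtain a chart centered at the current point $x_t$ of the trajectory of $x$. Its image lies in the transported image of $\phi_0$, and \eqref{potential} gives
\[
R-2\Delta\ge\frac{7r}{32}-2C_1\omega t.
\]
The right-hand side exceeds $r/8$ for $t\le t_*$, provided $(2C_1+1)\eta\le1/16$. This also guarantees the assumption of Step 2.

To continue the induction we must check the second condition in \eqref{normal}. The image of the chart obtained at any time $t'\le t$ contains $B_\rho(x_{t'},r/16)$. Hence the initial and the current image are joined by a chain of at most $C(1+t/r)$ such images, in which consecutive ones intersect. By \eqref{basic}, on the current image
\[
\abs{P-P(x)}\le C\omega(1+t/r)\le C(\omega+\eta)\le\tfrac15,
\]
if $\eta$ and $r_*$ are small. This proves (a).

\step{Step 4.} We prove (b). Choose $\delta<r/32$ for which \eqref{long} holds with $N=1/\omega$. Divide $[0,t]$ into intervals of length $\delta/\omega$, the last one being possibly shorter. At the beginning of each interval, restrict the current chart $\phi$ from $\BB_R$ to $\BB_{R-\delta}$. This does not increase the defect.

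Every point of the compact set $\phi(\overline{\BB}_{R-\delta})$ is the center of a chart of radius $\delta$, namely a translate of $\phi$. By \eqref{long}, the flow of $Z$ is defined on this set during the whole interval. It sweeps a compact set $S$, and we proceed on this interval as in Step 3. The restrictions cost at most $\delta+\omega t$ in total. Thus at all stages
\[
R-2\Delta\ge\frac{7r}{32}-\frac r{32}-(2C_1+1)\omega t_*\ge\frac r8.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
Orbits of dimension zero are trivial. Otherwise take $\B=B_\rho(x,T+6)$ and a chart of radius $r_0\le r_*$ centered at $x$ with image in $U$. By \eqref{osgood} there is $k$ such that
\begin{equation}\label{time}
\sum_{j<k}\frac{\eta\,r_j}{\omega(r_j)}\ge T,\qquad\text{where } r_j=8^{-j}r_0.
\end{equation}
Split $\Phi$ into $k$ compositions, of lengths at most $\eta r_j/\omega(r_j)$, and apply Proposition~\ref{transport}(a) $k$ times. We obtain a chart of radius $r_k$ centered at $\Phi(x)$ with image in $\Phi(U)$. By Fact 2 the theorem holds with $\delta=r_k/2$.
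\end{proof}

\section{Applications to completeness results in control theory}

\subsection{Forward complete vector fields}
\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $b$ be a weak limit in $L^1([0,T],\R^q)$ of step functions $b^k$ with values in $W$. We claim that the solution $\gamma$ of \eqref{cauchy} exists on $[0,T]$.

The solutions $\gamma_k$ with controls $b^k$ are global, and $\gamma_k(t)=\Phi_{k,t}(x)$, where the compositions $\Phi_{k,t}$ are defined everywhere and have uniformly bounded length. Apply Theorem~\ref{open} with a relatively compact neighborhood $U$ of $x$. Since $\Phi_{k,t}(\overline U)$ is compact, there is $\delta>0$ such that all the balls $B_\rho(\gamma_k(t),\delta)$ are relatively compact.

Suppose that the maximal interval of $\gamma$ is $[0,t_1)$, with $t_1\le T$. Choose $t<t_1$ with $\int_t^{t_1}\abs b<\delta/2$. By the standard continuous dependence of trajectories on weakly convergent controls, $\rho(\gamma_k(t),\gamma(t))<\delta/2$ for large $k$. Then $\gamma([t,t_1))$ lies in the relatively compact ball $B_\rho(\gamma_k(t),\delta)$. This contradicts maximality and proves the claim.

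Clearly $W$ is a cone containing $0$. If $a,a'\in W$, the constant $(a+a')/2$ is a weak limit of controls which switch between $a$ and $a'$. So $W$ is convex. Every integrable function with values in $\overline W$ is then a strong limit of step functions with values in $W$, and the claim applies to it. Constant controls show that $W$ is closed.
\end{proof}

\subsection{Commutators}
We return to the notation of Section 2. At small scales, flows behave like commuting isometries, in the following sense.

\begin{lemma}\label{flat}
Let $y$ be the center of a chart of radius $100\lambda\le r_*$ with image in $\B$, and let $\rho(y,y_1),\rho(y,y_2)\le\lambda$. Let $\Phi_1,\Phi_2$ be compositions of length at most $\lambda$ for which the vector $\sum_it_ib_i$ is the same. Then $\Phi_1y_1$ and $\Phi_2y_2$ are defined and
\[
\rho(\Phi_1y_1,\Phi_2y_2)\le\rho(y_1,y_2)+C\lambda\omega(\lambda).
\]
\end{lemma}

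\begin{proof}
The trajectories stay in the compact closure of $B_\rho(y,2\lambda)$, so they exist. Use the chart $\phi$ of Lemma~\ref{straight} at $y$, whose image contains $B_\rho(y,12\lambda)$, and note that $\omega(100\lambda)\le100\,\omega(\lambda)$. In this chart the metric is Euclidean up to a factor $1+O(\omega(\lambda))$. Hence on the closure of $B_\rho(y,2\lambda)$ the distance $\rho$ differs from the Euclidean one by $O(\lambda\omega(\lambda))$. Moreover $Y^b$ is represented by $A^Tb+O(\abs b\,\omega(\lambda))$. Thus both points are translated by $A^T\sum_it_ib_i$, up to an error $O(\lambda\omega(\lambda))$.
\end{proof}

\begin{lemma}\label{bracket}
Let $X=Y^b$ and $X'=Y^{b'}$ be complete and let $Z=[X,X']=Y^{b''}$, where $\abs b,\abs{b'},\abs{b''}\le1$. Then $Z$ satisfies \eqref{long} on the set $\{y:B_\rho(y,3)\subseteq\B\}$.
\end{lemma}

\begin{proof}
In this proof $C'$ denotes constants depending only on $n$, $q$ and $\norm c_{4n}$. Fix $N$. The number $\delta$ is taken small in terms of $N$ and of these data only. Let $y$, in the given set, be the center of a chart of radius $\delta$.

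\step{Step 1.} Let $\RR(t)$ be the set of points reached from $y$ by following $\pm X$ and $\pm X'$ for a total time at most $t$. Put $L:=\eta\delta/\omega(\delta)$, so that $\delta^{1/4}/C'\le L<1$ by \eqref{omega}. By Proposition~\ref{transport}(a), every point of $\RR(L)$ is the center of a chart of radius $\delta/8$.

The set $\RR(L)$ is relatively compact. Indeed, suppose that $\RR(t)$ is relatively compact, with $t\le L$. Cover it by finitely many balls of radius $\delta/40$ centered in it. The concentric balls of radius $\delta/20$ are relatively compact by Fact 2, and they cover $\RR(t+\delta/40)$.

Let $\mu_0:=(\delta/8000)^{1/2}$. For $\mu\le\mu_0$, Lemma~\ref{flat} applies at every point of $\RR(L)$ with $\lambda=10\mu^2$. By \eqref{omega} its error term is at most $\kappa:=C'\mu^{7/2}$. For $G_\mu:=e^{\mu^2Z}$ we record two consequences.
\begin{itemize}
\item[($\alpha$)] Let $z_0,\dots,z_k\in\RR(L)$ satisfy $\rho(z_{i+1},G_\mu z_i)\le\e$, where $k(\e+\kappa)\le10\mu^2$. Then $G_\mu^kz_0$ is defined and $\rho(z_k,G_\mu^kz_0)\le k(\e+\kappa)$.
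\item[($\beta$)] Let $g$ be the flow of $\pm X$ or $\pm X'$ for a time at most $\mu^2$. If $z\in\RR(L)$ and $\rho(z',G_\mu z)\le2\mu^2$, then $\rho(gz',G_\mu gz)\le\rho(z',G_\mu z)+2\kappa$.
\end{itemize}
For ($\alpha$), argue by induction, applying the lemma at $z_i$ to the points $z_i$ and $G_\mu^iz_0$. For ($\beta$), apply it at $z$ to compare $gz'$ with $gG_\mu z$, and then $gG_\mu z$ with $G_\mu gz$.

\step{Step 2.} Put $u=e^{\mu X}$, $v=e^{\mu X'}$ and $\Gamma_\mu:=v^{-1}u^{-1}vu$. These maps are defined everywhere. Let
\[
\e(\mu):=\sup\{\rho(\Gamma_\mu z,G_\mu z):z\in\RR(L-30\mu)\}.
\]
We claim that
\begin{equation}\label{sew}
\e(\mu_0)\le C'\mu_0^{5/2}.
\end{equation}
Since the fields are $C^1$ and $\RR(L)$ is relatively compact, the usual Taylor expansion gives $\e(\mu)=o(\mu^2)$ as $\mu\to0$, with no information on the rate. To obtain the rate, write $\Gamma^w:=w^{-1}\Gamma_\mu w$ and use the group identity
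\[
\Gamma_{2\mu}=v^{-2}u^{-2}v^2u^2=\Gamma^v\,\Gamma^{uv}\,\Gamma_\mu\,\Gamma^u.
\]

Assume that $2\mu\le\mu_0$ and $\e(\mu)\le\mu^2$. Let $z_0\in\RR(L-60\mu)$, and let $z_1,\dots,z_4=\Gamma_{2\mu}z_0$ be obtained by applying the four factors in turn. Thus $z_{i+1}=\Gamma^wz_i$, with $w\in\{u,\id,uv,v\}$. The four factors take a total time $24\mu$. Hence the $z_i$, and their trajectories under $w$, lie in $\RR(L-30\mu)$. In particular
\[
\rho(\Gamma_\mu wz_i,G_\mu wz_i)\le\e(\mu).
\]
Split $w^{-1}$ into at most $4/\mu$ flows of duration at most $\mu^2$ and apply ($\beta$) to each of them. We obtain
\[
\rho(z_{i+1},G_\mu z_i)\le\e(\mu)+8\kappa/\mu\le\e(\mu)+C'\mu^{5/2}.
\]
For small $\delta$ the last quantity is at most $2\mu^2$, so every use of ($\beta$) was legitimate. Since $G_\mu^4=G_{2\mu}$, property ($\alpha$) with $k=4$ gives $\e(2\mu)\le4\e(\mu)+C'\mu^{5/2}$. That is,
\[
\frac{\e(2\mu)}{(2\mu)^2}\le\frac{\e(\mu)}{\mu^2}+C'\mu^{1/2}.
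\]
Iterate this inequality starting from $\mu=2^{-j}\mu_0$, with $j$ large. The increments add up to at most $C'\mu_0^{1/2}$, so the assumption $\e(\mu)\le\mu^2$ persists if $\delta$ is small. Letting $j\to\infty$ we get \eqref{sew}.

\step{Step 3.} Let $k:=\lceil8000N\rceil$ and $z_i:=\Gamma_{\mu_0}^iy$ for $0\le i\le k$. For small $\delta$ we have $(4k+30)\mu_0\le L$, because $\mu_0\le\delta^{1/2}$ and $L\ge\delta^{1/4}/C'$. Hence $\rho(z_{i+1},G_{\mu_0}z_i)\le\e(\mu_0)$. By \eqref{sew}, with $\mu=\mu_0$, we also have $k(\e(\mu_0)+\kappa)\le10\mu_0^2$ for small $\delta$. By ($\alpha$), $e^{tZ}y$ exists up to the time $k\mu_0^2\ge N\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Multiplying $b$ and $b'$ by a small constant, we may assume that the hypotheses of Lemma~\ref{bracket} hold. Given $x$ and $T$, take $\B=B_\rho(x,T+6)$ and a chart of radius $r_0\le r_*$ centered at $x$. By Lemma~\ref{bracket}, we may apply Proposition~\ref{transport}(b) repeatedly along the integral curve of $Z$ from $x$, with radii $r_j=8^{-j}r_0$. By \eqref{time}, the curve exists up to time $T$. So $Z$ is forward complete. Exchanging $X$ and $X'$ gives the same for $-Z$.
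\end{proof}

\begin{proof}[Proof of Corollary \ref{palais}]
(a)$\Rightarrow$(b). Each $Y_j$ of length greater than one has the form $[X_i,Y_k]$, with $Y_k$ shorter. By Theorem~\ref{main}(ii) and induction, all the $Y_j$ are complete. Hence $W=\R^q$, and Theorem~\ref{main}(i) gives (b), after reversing time for $t<0$.

(b)$\Rightarrow$(c). A Cauchy sequence has a subsequence which lies on a solution of \eqref{cauchy} with bounded control on a bounded interval. So it converges. Each orbit is therefore a complete, locally compact length space, and the Hopf--Rinow theorem gives (c).

The implications (c)$\Rightarrow$(d)$\Rightarrow$(a) are immediate.

(c)$\Rightarrow$(e). The map $(x,h)\mapsto E_x(h)$ is continuous, and $E_x$ is $C^1$ near $0$, with $E_x(0)=x$ and $\p_{h_j}E_x(0)=Y_j(x)$; see \cite[Theorem~3.11]{MM}. Fix $x_0$. Restrict these maps to a small ball in a coordinate subspace of $\R^q$ on which $E_{x_0}$ is a diffeomorphism into the orbit. By the stability of the topological degree, the images of the $E_x$ contain a fixed neighborhood of $x_0$ for all $x$ near $x_0$. So $\delta$ can be chosen locally uniformly, and hence uniformly on the compact set $\overline B$.

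(e)$\Rightarrow$(b). We argue as in \cite{BMM}. On a bounded time interval a solution has finite length and stays in a ball $B$. By \eqref{box}, the balls $B_\rho(y,\delta)$ with $y\in B$ are relatively compact, so the solution cannot blow up.
\end{proof}

\begin{remark}\label{measure}
Suppose that $M$ is a single orbit and that $d\mu=e^{-u}d\sigma$, with $u\in C^1(M)$. Theorem~\ref{main} remains true if \eqref{carl} is assumed for the measure $\mu$ and for the function $\abs c+\sum_j\abs{\dive_\mu Y_j}$. For instance, one may use Lebesgue measure for divergence-free H\"ormander vector fields in $\R^n$.

Indeed, $\abs{\dive_\sigma Y_j}\le C\abs c$ by \eqref{lie}, so that $\abs{Y_ju}\le C\abs c+\abs{\dive_\mu Y_j}$. On $M\times\R/\mathbb Z$ add the vector field $Y_{q+1}=e^u\p_\vartheta$. The new volume is $\mu\otimes d\vartheta$, and the new commutators are $[Y_j,Y_{q+1}]=(Y_ju)Y_{q+1}$. Thus the enlarged family satisfies \eqref{carl}.
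\end{remark}

\subsection{Examples}
\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\alpha\in C_c^\infty((0,1),[0,1])$ with $\alpha(1/2)=1$. Fix also a smooth function $\beta:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. Given numbers $\ell_k>0$ and $u_0\in\R$, put $x_0=0$, $x_k=\ell_1+\dots+\ell_k$ and $x_\infty=\lim x_k$. Define smooth functions $a,u$ on $(-\infty,x_\infty)$ by $a=0$ and $u=u_0$ for $x\le0$, and by
\[
a(x)=\alpha\Bigl(\frac{x-x_{k-1}}{\ell_k}\Bigr),\qquad u(x)=u_0+3(k-1)+3\beta\Bigl(\frac{x-x_{k-1}}{\ell_k}\Bigr)
\]
on $I_k:=[x_{k-1},x_k]$. On $M=(-\infty,x_\infty)\times(\R/\mathbb Z)^2$, with coordinates $(x,y,z)$, consider the frame
\[
X_1=a\,\p_x+\p_y,\qquad X_2=(1-a)\,\p_x-\p_y,\qquad X_3=e^u\p_z.
\]
Its volume is $d\sigma=e^{-u}\,dx\,dy\,dz$.

The $x$-components of $X_1$ and $X_2$ are bounded. The first vanishes at every $x_k$ and the second at the midpoint of every $I_k$. Hence the three vector fields are complete. On the other hand, $X_1+X_2=\p_x$ is not forward complete if $x_\infty<\infty$. We have
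\[
[X_1,X_2]=-a'(X_1+X_2),\qquad[X_1,X_3]=au'X_3,\qquad[X_2,X_3]=(1-a)u'X_3.
\]
So $\abs c=0$ for $x\le0$, and $\abs c\le C_0/\ell_k$ over $I_k$, where $C_0$ depends only on $\alpha$ and $\beta$.

Now choose
\[
\ell_k:=\frac{2C_0}{k^2}\sum_{j=1}^k\frac j{m_j}.
\]
Since $\sum_{k\ge j}k^{-2}\le2/j$, we get $x_\infty\le4C_0\sum_j1/m_j<\infty$. By monotonicity, $\ell_k\le2C_0/m_1$ and $\sum_{j\le k}j/m_j\ge\min\{p,k\}^2/(2m_p)$ for every $p$. Hence
\[
C_0/\ell_k\le m_p\max\{1,k/p\}^2\le m_p\,e^{2k/p},
\]
and therefore
\[
\int_M\abs c^p\,d\sigma\le m_p^p\,\frac{2C_0}{m_1}\,e^{3-u_0}\sum_{k\ge1}e^{-k}.
\]
For a suitable $u_0$, independent of $p$, the right-hand side is at most $m_p^p$.
\end{proof}

\begin{example}\label{nobox}
Carry out the same construction with $m_p=p$. Then $\ell_k=2C_0/k$ and $x_\infty=\infty$. The last estimate still gives $\norm{\,\abs c\,}_{L^p(M,\sigma)}\le p$, so Corollary~\ref{palais} applies, although $\abs c$ is unbounded.

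Start from a point over $I_k$ and apply $\nu$ flows of $X_1,X_2,X_3$, for arbitrary times. The result lies over $I_{k-\nu}\cup\dots\cup I_{k+\nu}$, and the length of this interval tends to zero as $k\to\infty$. But every $\rho$-ball of radius $\delta$ contains a segment of length $\delta/2$ in the direction $\p_x$. So \eqref{box} cannot hold with $\delta$ independent of the center. The same is true if $E_x$ is replaced by any product of a fixed number of flows of the family.
\end{example}

\end{document}
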